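\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\es}{\mathbf{es}}
\newcommand{\ei}{\mathbf{ei}}
\newcommand{\bbone}{\boldsymbol 1}
\newcommand{\Pq}{\mathtt{P}^{\xi}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of tightness of the maximum of BRWRE]
{A short proof of tightness of the maximum of branching random walk in
  random environment}
\author{Claude}
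\date{Autonomous unpublished manuscript}

\begin{abstract}
  Černý and Dalessi \cite{CD26} proved quenched tightness, around the median,
  of the maximum of branching random walk on $\Z$ with i.i.d.~branching rates
  bounded away from zero and infinity. We give a short and self-contained
  proof. It applies to each environment individually, and its bounds are
  uniform in the environment. The large deviation analysis of earlier proofs
  is replaced by testing the F-KPP equation against one positive
  eigenfunction of its linearization. The monotonicity of zero-crossings,
  which is the other ingredient, is derived from Gronwall's inequality.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This paper has two aims. The main one is to give an elementary proof of the
theorem of Černý and Dalessi \cite{CD26} that the maximum of a branching
random walk in random environment (BRWRE), centered at its quenched median, is
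tight in almost every environment. The other is to give an equally elementary
proof of the tool on which that theorem rests: solutions of
\begin{equation}
  \label{eq:linear}
  \partial_t W(t,x)=\frac12\Delta_d W(t,x)-\kappa(t,x)W(t,x),
  \quad t>0,\ x\in\Z,
\end{equation}
with bounded $\kappa$ do not acquire new zero-crossings. Here
$\Delta_d f(x)=f(x+1)-2f(x)+f(x-1)$.

We keep the strategy that Černý, Drewitz and Oswald \cite{CDO25} devised for
branching Brownian motion and that \cite{CD26} carries over to the lattice.
One shows that a bounded amount of extra time turns a small probability of
exceeding a level into a large one, and that this extra time can be traded for
a bounded shift of the level. The second step is the hard one. In both papers
it is reduced, by counting zero-crossings, to an inequality between two
solutions of the F-KPP equation at a prescribed point far ahead of their
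fronts. That inequality is then proved by means of tilted measures, barrier
estimates, and perturbation results for the parabolic Anderson model going
back to \cite{CD20,DS22}.

Our observation is that no pointwise estimate is needed. It suffices to
compare \emph{weighted sums} of the two solutions. If the weight is an
eigenfunction of the linearized equation with a large eigenvalue, these sums
can be computed up to a constant factor in a few lines.

The paper is organized as follows. Sections~\ref{sec:tightness}
and~\ref{sec:crossings} state the results on tightness and on zero-crossings.
Section~\ref{sec:FKPP} deduces tightness from two lemmas.
Section~\ref{sec:weight} contains the estimate on weighted sums, and the two
lemmas are proved in Section~\ref{sec:lemmas}. The result on zero-crossings is
proved in Section~\ref{sec:proof_crossings}. The proofs use only textbook
facts; references serve for attribution.

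\section{Tightness of the maximum}
\label{sec:tightness}

We use the model and notation of \cite{CD20,CD26}, except that the environment
need not be random. Fix constants $0<\ei\le\es<\infty$ and a function $\xi$
with
\begin{equation}
  \label{eq:environment}
  \xi:\Z\to[0,\es], \qquad \xi(0)\ge\ei.
\end{equation}
Under $\Pq_x$ the process starts with one particle at $x\in\Z$. Each particle
performs a continuous-time simple random walk with jump rate one, and splits
in two at rate $\xi(z)$ while it is at $z$. After a split the two particles
evolve independently by the same rules. The population is dominated by a Yule
process of rate $\es$, so the position $M(t)$ of the rightmost particle at
time $t$ is almost surely finite. Its median is
\begin{equation*}
  m(t)\coloneqq\sup\big\{y\in\Z:\Pq_0(M(t)\ge y)\ge\tfrac12\big\}.
\end{equation*}

\begin{theorem}
  \label{thm:tightness}
  For every $\varepsilon\in(0,1/2)$ there is $k=k(\varepsilon,\ei,\es)\in\N$
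  such that, for every $\xi$ satisfying \eqref{eq:environment},
  \begin{equation*}
    \sup_{t\ge0}\,\Pq_0\big(|M(t)-m(t)|>k\big)\le2\varepsilon.
  \end{equation*}
  In particular, if $(\xi(x))_{x\in\Z}$ are i.i.d.~with values in $[\ei,\es]$,
  then $(M(t)-m(t))_{t\ge0}$ is tight under $\Pq_0$ for almost every $\xi$.
\end{theorem}

The last assertion is Theorem~2.1 of \cite{CD26}. Before that work, Kriechbaum
had obtained tightness along subsequences \cite{Kri21}, by adapting the
argument of Dekking and Host \cite{DH91}, and annealed tightness under a
further condition on the Lyapunov exponent \cite{Kri24}. Quenched tightness
for branching Brownian motion in random environment is due to \cite{CDO25}.

The first assertion is stronger than the result of \cite{CD26}. It involves no
independence or stationarity, it allows $\xi$ to vanish away from the starting
point, and $k$ does not depend on $\xi$. Like \cite{CD26}, and unlike
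\cite{Kri24}, we obtain no formula for the centering.

\section{Monotonicity of zero-crossings}
\label{sec:crossings}

We next state the result on \eqref{eq:linear}. A \emph{pattern} is a finite
sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ of alternating signs. A function
$f:\Z\to\R$ \emph{contains} $\sigma$ if there are $x_1<\dots<x_n$ with
$\sigma_if(x_i)>0$ for all $i$. The number of zero-crossings $\Sigma(f)$ is
the supremum of those $n$ for which $f$ contains a pattern of length $n+1$,
with $\Sigma(0)=0$.

By a solution of \eqref{eq:linear} we mean a function that is bounded on
$[0,T]\times\Z$ for every $T$, is locally absolutely continuous in $t\ge0$,
and satisfies the equation for almost every $t$. This class includes the
solutions given by the Feynman--Kac formula, which are those studied in
\cite{CD26}.

\begin{theorem}
  \label{thm:crossings}
  Let $\kappa$ be bounded and measurable, and let $W$ solve \eqref{eq:linear}.
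  \begin{enumerate}
    \item If $0\le s\le t$, then every pattern contained in $W(t,\cdot)$ is
    contained in $W(s,\cdot)$. In particular,
    $\Sigma(W(t,\cdot))\le\Sigma(W(s,\cdot))$.
    \item Suppose that $\{W(0,\cdot)<0\}=\Z\cap(-\infty,a]$ and
    $\{W(0,\cdot)>0\}=\Z\cap[b,\infty)$ for some integers $a<b$. Then, for
    every $t\ge0$, the sets $\{W(t,\cdot)<0\}$ and $\{W(t,\cdot)>0\}$ are a
    left and a right half-line of $\Z$, possibly empty or equal to $\Z$.
  \end{enumerate}
\end{theorem}

This is Theorem~3.1 of \cite{CD26}, without the assumption of summable initial
data. For tightness we only need part~(a) with the pattern $(+,-)$.

Statements of this kind go back to Sturm \cite{Stu36}; see also \cite{Ang88}.
They entered the study of fronts with \cite{KPP37}. On the lattice they are
classically obtained from the total positivity of transition matrices
\cite{KM59}, and for finite tridiagonal systems they are due to Schwarz
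\cite{Sch70} and Smillie \cite{Smi84}. The proof in \cite{CD26} approximates
$W$ by annihilating particles, following Evans and Williams \cite{EW99}. Our
proof borrows from \cite{KM59} the idea of a function of $n$ ordered points
that vanishes when two of them meet, but it uses a product in place of a
determinant.

\section{Branching random walk and the F-KPP equation}
\label{sec:FKPP}

In this section we recall the equation governing the law of $M(t)$, state two
lemmas about it, and deduce Theorem~\ref{thm:tightness} from them. From now on
$\xi$ is a fixed function satisfying \eqref{eq:environment}.

\subsection{The F-KPP equation}

For $x,y\in\Z$ and $t\ge0$, let
\begin{equation*}
  w^y(t,x)\coloneqq\Pq_x(M(t)\ge y).
\end{equation*}
Conditioning on the first jump or split shows that $q=1-w^y$ satisfies
$\partial_tq=\frac12\Delta_dq+\xi(q^2-q)$. Hence $w^y$ solves the F-KPP
equation
\begin{equation}
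  \label{eq:FKPP}
  \partial_tw^y=\frac12\Delta_dw^y+\xi\,w^y(1-w^y),
  \qquad w^y(0,\cdot)=\bbone_{[y,\infty)}.
\end{equation}
This is the usual McKean representation; see Proposition~7.1 in \cite{CD20}.

The first lemma says that the probability of exceeding a given level rises
from $\varepsilon$ to $1-\varepsilon$ in bounded time. It corresponds to
Corollary~3.6 in \cite{CDO25} and Lemma~4.3 in \cite{CD26}.

\begin{lemma}
  \label{lemma:time}
  For every $\varepsilon\in(0,1/2)$ there is $u=u(\varepsilon,\ei)>0$ such
  that, for all $t\ge0$ and $y\in\Z$,
  \begin{equation*}
    w^y(t,0)\ge\varepsilon \quad\text{implies}\quad
    w^y(t+u,0)\ge1-\varepsilon.
  \end{equation*}
\end{lemma}

The second lemma is the main step. It says that raising the level by $k$
cancels the benefit of an extra time $u$, unless the probability in question
is small anyway. Throughout the paper,
\begin{equation}
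  \label{eq:lambda}
  \lambda\coloneqq20\,\es+16.
\end{equation}

\begin{lemma}
  \label{lemma:shift}
  For all $t,u\ge0$, $x,y\in\Z$ and $k\in\N$,
  \begin{equation*}
    w^{y+k}(t+u,x)\le\max\big\{w^y(t,x),\ 8e^{\lambda u}\lambda^{-k}\big\}.
  \end{equation*}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{Proof of Theorem~\ref{thm:tightness} from the two lemmas}

The deduction follows \cite{CDO25,CD26}. Since Lemma~\ref{lemma:shift} holds
for all times and levels, we need no information on the growth of the
quantiles, and small times need no separate treatment.

\begin{proof}[Proof of Theorem~\ref{thm:tightness}]
  Take $u$ from Lemma~\ref{lemma:time} and choose $k$ with
  $8e^{\lambda u}\lambda^{-k}<1/2$. Fix $t\ge0$, and let $x_t$ be the largest
  integer with $w^{x_t}(t,0)\ge\varepsilon$. By Lemma~\ref{lemma:time},
  $w^{x_t}(t+u,0)\ge1-\varepsilon>1/2$. Lemma~\ref{lemma:shift} with
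  $y=x_t-k$ and $x=0$ therefore gives $w^{x_t-k}(t,0)\ge1-\varepsilon$. Thus
  \begin{equation*}
    \Pq_0(M(t)<x_t-k)\le\varepsilon
    \quad\text{and}\quad
    \Pq_0(M(t)>x_t)<\varepsilon.
  \end{equation*}
  So the interval $[x_t-k,x_t]$ contains $m(t)$, and it contains $M(t)$ with
  probability at least $1-2\varepsilon$.
\end{proof}

\section{A positive eigenfunction and weighted sums}
\label{sec:weight}

This section prepares the proof of Lemma~\ref{lemma:shift}. We write
$H\coloneqq\frac12\Delta_d+\xi$ for the linearization of \eqref{eq:FKPP} at
zero, and $\inp{f}{g}\coloneqq\sum_{x\in\Z}f(x)g(x)\in[0,\infty]$ for
non-negative $f$ and $g$. We first construct the weight.

\begin{lemma}
  \label{lemma:psi}
  There is $\psi:\Z\to(0,\infty)$ such that $H\psi=\lambda\psi$ and
  \begin{equation}
    \label{eq:ratio}
    \lambda\le\frac{\psi(x-1)}{\psi(x)}\le3\lambda,\quad x\in\Z.
  \end{equation}
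\end{lemma}

\begin{proof}
  In terms of $r(x)=\psi(x-1)/\psi(x)$, the equation $H\psi=\lambda\psi$ reads
  \begin{equation}
    \label{eq:recursion}
    r(x)=2\big(\lambda+1-\xi(x)\big)-\frac1{r(x+1)},\quad x\in\Z.
  \end{equation}
  By \eqref{eq:lambda}, the right-hand side defines a map of
  $[\lambda,3\lambda]^\Z$ into itself. It is a contraction in the supremum
  distance, with constant $\lambda^{-2}$. Its fixed point, together with
  $\psi(0)=1$, determines $\psi$.
\end{proof}

Set $\varphi\coloneqq\sqrt\psi$ and $\mu\coloneqq\sqrt\lambda+\es$. Since
$\lambda\ge16$, summing geometric series in \eqref{eq:ratio} gives
\begin{equation}
  \label{eq:tails}
  \sum_{z>x}\psi(z)\le\psi(x),\qquad
  \sum_{z>x}\varphi(z)\le\varphi(x),\qquad x\in\Z.
\end{equation}
Moreover $\varphi(x-1)\le\sqrt{3\lambda}\,\varphi(x)$ and
$\varphi(x+1)\le\varphi(x)$, so that
\begin{equation}
  \label{eq:mu}
  H\varphi\le\mu\varphi,
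  \qquad\text{while}\qquad
  \lambda-2\mu\ge\frac\lambda2-2\,\es\ge8\,\es.
\end{equation}
The gap between $\lambda$ and $2\mu$ is what makes the nonlinearity harmless
in the next result.

\begin{proposition}
  \label{prop:mass}
  For all $t\ge0$ and $y\in\Z$,
  \begin{equation*}
    \frac12\,e^{\lambda t}\psi(y)\le\inp{\psi}{w^y(t,\cdot)}
    \le2\,e^{\lambda t}\psi(y).
  \end{equation*}
\end{proposition}

\begin{proof}
  Write $w_t=w^y(t,\cdot)$. The operator $H$ is bounded on $\ell^\infty(\Z)$,
  and \eqref{eq:FKPP} is the differential equation
  $\partial_tw_t=Hw_t-\xi w_t^2$ in this space. By variation of constants,
  \begin{equation}
    \label{eq:duhamel}
    w_t+\int_0^te^{(t-s)H}(\xi w_s^2)\,ds=e^{tH}w_0.
  \end{equation}
  The matrix $H+I$ is symmetric with non-negative entries, and hence so is
  $e^{tH}=e^{-t}\sum_{n\ge0}t^n(H+I)^n/n!$. The same series shows that
  $e^{tH}\psi=e^{\lambda t}\psi$ and $e^{tH}\varphi\le e^{\mu t}\varphi$. All
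  terms in \eqref{eq:duhamel} are non-negative, so by Tonelli's theorem we may
  pair them with $\varphi$ or $\psi$ and move the exponentials onto the
  weight.

  Pairing with $\varphi$, dropping the integral and using \eqref{eq:tails}, we
  get
  \begin{equation}
    \label{eq:phi}
    \inp{\varphi}{w_t}\le e^{\mu t}\inp{\varphi}{w_0}\le2e^{\mu t}\varphi(y).
  \end{equation}
  Pairing with $\psi$ gives
  \begin{equation}
    \label{eq:identity}
    e^{-\lambda t}\inp{\psi}{w_t}
    +\int_0^te^{-\lambda s}\inp{\psi}{\xi w_s^2}\,ds
    =\sum_{z\ge y}\psi(z)\in[\psi(y),2\psi(y)],
  \end{equation}
  which proves the upper bound. A sum of squares of non-negative numbers is at
  most the square of their sum, so \eqref{eq:phi} yields
  \begin{equation*}
    \inp{\psi}{\xi w_s^2}\le\es\,\inp{\varphi}{w_s}^2
    \le4\,\es\,e^{2\mu s}\psi(y).
  \end{equation*}
  By \eqref{eq:mu}, the integral in \eqref{eq:identity} is thus at most
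  $4\,\es\,\psi(y)/(\lambda-2\mu)\le\psi(y)/2$. This proves the lower bound.
\end{proof}

\begin{remark}
  In a homogeneous medium $\psi$ is an exponential, and identities of the type
  \eqref{eq:identity} were used by Berestycki, Brunet and Derrida \cite{BBD18}
  to locate the front. Positive eigenfunctions of the linearization are a
  standard tool for inhomogeneous F-KPP equations; see \cite{NRRZ12,Zla12}.
  Up to a reflection, \eqref{eq:recursion} is also the recursion satisfied by
  the normalizing constants of the tilted measures in \cite{CD20,CD26}. We use
  none of the finer properties of those measures.
\end{remark}

\section{Proofs of Lemmas~\ref{lemma:time} and~\ref{lemma:shift}}
\label{sec:lemmas}

As in \cite{CD26}, the first lemma comes from making many independent attempts
from the origin. We take them along a single line of descent, which avoids any
estimate on the growth of the local population. Let $X$ denote a simple random
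walk with jump rate one, started at $x$ under $P_x$, with expectation $E_x$.

\begin{proof}[Proof of Lemma~\ref{lemma:time}]
  At each split, regard one of the two particles as the parent and the other
  as its child. Every particle then moves as a simple random walk. Assume
  $w^y(t,0)\ge\varepsilon$. For $s\ge t$, a particle that is rightmost at time
  $t$ has a non-negative displacement over $[t,s]$ with conditional
  probability at least $1/2$. Hence
  \begin{equation}
    \label{eq:half}
    w^y(s,0)\ge\varepsilon/2\quad\text{for all }s\ge t.
  \end{equation}

  Given the path $X$ of the initial particle, its children are born at the
  times of a Poisson process of intensity $\xi(X_r)\,dr$, and they start
  independent branching random walks. Count the children born at the origin
  during $[0,u]$ whose family has a particle in $[y,\infty)$ at time $t+u$.
  Given $X$, their number is Poisson with mean
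  \begin{equation*}
    \int_0^u\xi(0)\bbone_{\{X_r=0\}}\,w^y(t+u-r,0)\,dr
    \ge\frac{\ei\,\varepsilon}2L_u,
    \qquad L_u\coloneqq\int_0^u\bbone_{\{X_r=0\}}\,dr,
  \end{equation*}
  where we used \eqref{eq:half}. Therefore
  $1-w^y(t+u,0)\le E_0[e^{-\ei\,\varepsilon L_u/2}]$. This bound depends only
  on $\ei$, $\varepsilon$ and $u$. It tends to zero as $u\to\infty$, because
  $X$ is recurrent.
\end{proof}

The second lemma combines Proposition~\ref{prop:mass} with the fact that the
two solutions being compared cross at most once.

\begin{proof}[Proof of Lemma~\ref{lemma:shift}]
  By \eqref{eq:FKPP}, the difference
  \begin{equation*}
    W(s,z)\coloneqq w^y(s,z)-w^{y+k}(s+u,z)
  \end{equation*}
  solves \eqref{eq:linear} with
  $\kappa(s,z)=\xi(z)\big(w^y(s,z)+w^{y+k}(s+u,z)-1\big)\in[-\es,\es]$. We
  have $W(0,z)\le0$ for $z<y$ and $W(0,z)\ge0$ for $z\ge y$. So $W(0,\cdot)$
  does not contain the pattern $(+,-)$, and by
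  Theorem~\ref{thm:crossings}(a) neither does $W(t,\cdot)$.

  Put $p\coloneqq w^{y+k}(t+u,x)$. We may assume that $p>w^y(t,x)$, that is,
  $W(t,x)<0$. Then $W(t,z)\le0$ for all $z\le x$. Consider the weighted sums
  \begin{equation*}
    A\coloneqq\inp{\psi}{w^y(t,\cdot)},\qquad
    B\coloneqq\inp{\psi}{w^{y+k}(t+u,\cdot)}.
  \end{equation*}
  The sites $z\le x$ contribute at most $B$ to $A$. By \eqref{eq:tails}, the
  sites $z>x$ contribute at most $\psi(x)$. Thus $A\le B+\psi(x)$. Also
  $p\,\psi(x)\le B$, since $p\,\psi(x)$ is one term of $B$. As $p\le1$, it
  follows that $pA\le2B$. Proposition~\ref{prop:mass} and \eqref{eq:ratio} now
  give
  \begin{equation*}
    p\le\frac{2B}{A}
    \le\frac{4e^{\lambda(t+u)}\psi(y+k)}{\frac12e^{\lambda t}\psi(y)}
    \le8e^{\lambda u}\lambda^{-k}.\qedhere
  \end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm:crossings}}
\label{sec:proof_crossings}

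It remains to prove the result on zero-crossings. Let $K\coloneqq\sup|\kappa|$
and write $c^+\coloneqq\max\{c,0\}$.

\begin{proof}[Proof of part~\textup{(a)}]
  By a shift of time we may take $s=0$. Fix a pattern
  $\sigma=(\sigma_1,\dots,\sigma_n)$ and let
  $v_i(t,x)\coloneqq(\sigma_iW(t,x))^+$. For almost every $t$ we have
  $\partial_tv_i=\bbone_{\{v_i>0\}}\sigma_i\partial_tW$, so \eqref{eq:linear}
  gives
  \begin{equation}
    \label{eq:kato}
    \partial_tv_i(t,x)\le\tfrac12v_i(t,x+1)+\tfrac12v_i(t,x-1)+Kv_i(t,x).
  \end{equation}
  For $\mathbf x=(x_1,\dots,x_n)\in\Z^n$ define
  \begin{equation*}
    g(t,\mathbf x)\coloneqq\prod_{i=1}^nv_i(t,x_i),\qquad
    G(t)\coloneqq\sup_{x_1\le\dots\le x_n}g(t,\mathbf x).
  \end{equation*}
  The function $G$ is measurable and locally bounded. Since the signs
  alternate, $g(t,\mathbf x)=0$ whenever $x_i=x_{i+1}$ for some $i$. Hence the
  supremum may be restricted to $x_1<\dots<x_n$, and $G(t)>0$ if and only if
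  $W(t,\cdot)$ contains $\sigma$.

  If $x_1<\dots<x_n$, then changing one coordinate by $\pm1$ leaves the tuple
  weakly increasing. The product rule and \eqref{eq:kato} therefore give
  $\partial_tg(t,\mathbf x)\le n(1+K)G(t)$ for almost every $t$. Integrating
  and taking the supremum over $\mathbf x$, we obtain
  \begin{equation*}
    G(t)\le G(0)+n(1+K)\int_0^tG(r)\,dr.
  \end{equation*}
  By Gronwall's inequality, $G(0)=0$ implies $G(t)=0$ for all $t\ge0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:tightness}. Part~(b) follows from
part~(a) by a perturbation argument like the one in \cite{CD26}.

\begin{proof}[Proof of part~\textup{(b)}]
  Let $t>0$. By the Feynman--Kac formula, the solution of \eqref{eq:linear}
  with initial condition $\bbone_{\{z\}}$ is
  \begin{equation*}
    h_z(t,x)=E_x\Big[e^{-\int_0^t\kappa(t-r,X_r)\,dr};X_t=z\Big]>0.
  \end{equation*}
  For $\delta>0$, the solutions $W-\delta h_a$ and $W+\delta h_b$ have the
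  same signs as $W$ at time zero. By part~(a), they never contain $(+,-)$.

  Let $x<x'$. If $W(t,x)>0\ge W(t,x')$, then $W-\delta h_a$ contains $(+,-)$
  at time $t$ for small $\delta$. If $W(t,x)\ge0>W(t,x')$, the same is true of
  $W+\delta h_b$. Both cases are therefore impossible, which is the claim.
\end{proof}

\end{document}
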